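# EQUATION OF STATE FOR HEAVY BOSONS WITH NON-ABELIAN CHARGE AT GRAND UNIFICATION ENERGIES

Claude

*Autonomous unpublished manuscript*

**Abstract**

The degenerate gas of heavy bosons formed after inflation is reconsidered with the long-range forces of the unbroken gauge group included. For the nonrelativistic Coulomb Hamiltonian of a compact group, the leading high-density free energy is found rigorously, at temperatures from zero to any fixed multiple of the plasma frequency. The pressure has a negative term proportional to $(\alpha n)^{5/4}$, and the ideal gas law survives only for the gapless branches. Closed formulas are given for the heavy gauge bosons and charged scalars of SU(5). The sharp constant in the $N^{7/5}$ law for non-Abelian charges follows as well.

&nbsp;

A cosmological model is closed only when the pressure of its matter is specified. At the end of inflation this pressure depends on the parameters of the Grand Unified Theory, so it can link them to the history of the expansion. In 1994 Dymnikova and Krawczyk$^{1}$ argued that the first particles, of mass $M\sim M_{GUT}$, form an ideal degenerate Bose gas. For scalar and gauge bosons alike they obtained ($\hbar=c=k_B=1$)

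$$P=0.0851\,g_{st}M^{3/2}T^{5/2}.\tag{1}$$

Their test of ideality uses only the short-range exchange of heavy particles. The heavy gauge bosons, and most heavy scalars, also carry charges of the unbroken group, and these forces have a long range.

For numerical charges the effect of such forces is known. In 1961 Foldy$^{2}$ found an energy density proportional to $-n^{5/4}$ for a dense charged Bose gas. In 1967 Dyson$^{3}$ showed that $N$ bosons of charges $\pm1$ have energy at most $-CN^{7/5}$, and conjectured the best constant. Conlon, Lieb and Yau$^{4}$ proved that the exponent is right. Lieb and Solovej$^{5}$ and Solovej$^{6}$ established the constant. These theorems concern zero temperature. The heated gas has been studied by approximate methods$^{7}$, as have charged and vector condensates in cosmology$^{8-10}$.

For matrix charges, Reuvers, Solovej and Stuart$^{11}$ showed in 2026 that two species of SU(2) bosons are unstable. They fix the colours and apply Dyson's Abelian bound. To our knowledge, the sharp constant for matrix charges has not been found before, and Dyson's formula has not been proved at positive temperature even for numerical charges.

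---

In the present paper we settle both questions and deduce the equation of state. We first describe the system, then bound its free energy from below and from above, and finally turn to SU(5).

Until the last part we put $M=1$ and absorb the coupling in the charges. A particle has $d$ internal states, counting spin, colour and antiparticles. Its charges are traceless Hermitian $d\times d$ matrices $Q^1,\dots,Q^p$, and each $i[Q^a,Q^b]$ is a real combination of them. The Hamiltonian, on symmetric wave functions, is

$$H=K+W[1/|x|],\qquad K=-\tfrac12\sum_i\Delta_i,\qquad W[v]=\sum_{i<j}\sum_aQ^a_iQ^a_j\,v(x_i-x_j).\tag{2}$$

The neutral internal states form the cone

$$\mathcal N=\{z\in\mathbb C^d:\ \langle z,Q^az\rangle=0\ \text{ for all }a\}.\tag{3}$$

We assume $\mathcal N\ne\{0\}$. This condition and tracelessness hold when antiparticles are included.

Let $\lambda_1(z),\dots,\lambda_d(z)$ be the eigenvalues of $A(z)=\sum_a|Q^az\rangle\langle Q^az|$. The nonzero ones are also those of $G^{ab}(z)=\langle Q^az,Q^bz\rangle$. For $z\in\mathcal N$ the matrix $G$ is real, since its imaginary part is the expectation of a commutator. Diagonalizing it gives an orthonormal eigenbasis $e_j$ of $A(z)$ with

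$$Q^az=\sum_{\lambda_j>0}O_{aj}\sqrt{\lambda_j}\,e_j,\tag{4}$$

where $O$ is real and has orthonormal columns. With $E_k=(k^4/4+4\pi\lambda)^{1/2}$, define

$$\begin{aligned}f(\lambda,\theta)&=\int\frac{d^3k}{(2\pi)^3}\Big[\frac12\Big(E_k-\frac{k^2}2-\frac{4\pi\lambda}{k^2}\Big)+\theta\ln(1-e^{-E_k/\theta})\Big]\\&=-I_0\lambda^{5/4}+\theta\int\frac{d^3k}{(2\pi)^3}\ln(1-e^{-E_k/\theta}).\end{aligned}\tag{5}$$

Here $I_0=2^{3/2}\Gamma(3/4)/(5\pi^{1/4}\Gamma(5/4))\approx0.574$ is Foldy's constant$^{5}$. We shall prove two statements.

**A.** *Fix a cube $\Omega$ and $\theta\ge0$. Let $F_N$ be the free energy of $N$ particles in $N^{-1/5}\Omega$, with Dirichlet walls, at temperature $N^{4/5}\theta$. Then*

$$\lim_{N\to\infty}\frac{F_N}{N^{7/5}}=\min_\varphi\int_\Omega\Big[\tfrac12|\nabla\varphi|^2+\sum_{j=1}^df\big(\lambda_j(\varphi),\theta\big)\Big]dx.\tag{6}$$

*The minimum is over $\varphi\in H^1_0(\Omega;\mathbb C^d)$ with $\|\varphi\|_2=1$ and $\varphi(x)\in\mathcal N$ almost everywhere.*

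**B.** *The ground state energy in the whole space satisfies*

$$\lim_{N\to\infty}\frac{E(N)}{N^{7/5}}=-A_D\,\kappa^{8/5},\qquad\kappa=\max_{z\in\mathcal N,\,|z|=1}\operatorname{Tr}A(z)^{5/4},\tag{7}$$

*where $-A_D=\inf\{\frac12\int|\nabla\Phi|^2-I_0\int|\Phi|^{5/2}:\|\Phi\|_2=1\}$ is Dyson's constant.*

For $Q=\mathrm{diag}(1,-1)$ we have $\kappa=1$, and B is the theorem of Refs. 5 and 6.

Put $h=N^{-1/5}$, and measure lengths in units of $h^2$ and energies in units of $h^{-4}$. The container becomes $\Omega/h$, the temperature becomes $\theta$, and the Hamiltonian becomes

$$H_h=K+h^2W[Y_m],\qquad Y_m(x)=e^{-m|x|}/|x|,\tag{8}$$

with $m=0$. If $F_h$ is its free energy, the left side of (6) is $\lim h^3F_h$. For use in B, we prove the lower bound for any $m=m(h)\to0$.

We write $d\Gamma(U)=\sum_iU_i$ and $\mathcal C=\sum_aQ^aQ^a$. The letter $S$ denotes entropy, and $C$ denotes constants independent of $N$.

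---

First we must control the force at short distances. For integrable $\hat v\ge0$,

$$W[v]=\frac12\sum_a\int\frac{d^3k}{(2\pi)^3}\hat v(k)|\sigma^a(k)|^2-\frac{v(0)}2d\Gamma(\mathcal C),\qquad\sigma^a(k)=\sum_iQ^a_ie^{-ikx_i}.\tag{9}$$

We use a decomposition of the Fefferman–de la Llave type$^{12}$, with a profile of mean zero. Let $\chi$ be the multiple of $8\cdot1_{|x|<1/2}-1_{|x|<1}$ for which

$$J(s)=\frac1{4\pi}\int_0^s\hat\chi(t)^2\,t\,dt$$

tends to 1 as $s\to\infty$. Put $\chi_r(x)=r^{-2}\chi(x/r)$ and

$$v_{r_0,r_1}=\int_{r_0}^{r_1}\chi_r*\chi_r\,\frac{dr}r,\qquad\hat v_{r_0,r_1}=\frac{4\pi}{k^2}\big[J(r_1k)-J(r_0k)\big].\tag{10}$$

Then $v_{0,\infty}=1/|x|$. We claim that for every $N$ and $r_0$

$$W[v_{0,r_0}]\ge-Cr_0N^{2/5}K.\tag{11}$$

It suffices to treat one index $a$. After diagonalizing $Q^a$ we have bounded numerical charges $e_i$, and we ignore permutation symmetry. The scale $r$ contributes $\int w_y\,dy$, where

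$$w_y=\sum_{i<j}e_ie_j\chi_r(x_i-y)\chi_r(x_j-y).$$

Condition on which $n$ particles lie in the cube of side $2r$ about $y$, and on the positions of the others. Write the normalized conditional wave function as $c\psi_0+\psi_\perp$, with $\psi_0$ the normalized constant. If $k_y$ is its kinetic energy in the cube, the Neumann gap gives $\|\psi_\perp\|^2\le\min(1,Cr^2k_y)$.

Since $\int\chi=0$, the terms of $w_y\psi_0$ are orthogonal to $\psi_0$ and to each other. Hence $\langle\psi_0,w_y\psi_0\rangle=0$ and $\|w_y\psi_0\|\le Cnr^{-4}$. Completing the square gives $w_y\ge-Cnr^{-4}$. Therefore

$$\langle w_y\rangle\ge-Cr^{-4}n\,1_{n\ge2}\|\psi_\perp\|\ge-Cr^{-4}n\,1_{n\ge2}(r^2k_y)^{2/5}.$$

Averaging over the conditioning, we have $\int\overline{k_y}\,dy=8r^3\langle K\rangle$. Also

$$\int n^{5/3}1_{n\ge2}\,dy\le Cr^3\sum_iU_i(x_i),\qquad U_i(x)=\big(\#\{j\ne i:|x-x_j|\le4r\}\big)^{2/3}.$$

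Now $\|U_i\|_{3/2}\le CN^{2/3}r^2$, so Sobolev's inequality gives $U_i\le CN^{2/3}r^2(-\Delta_i)$. By Hölder's inequality with exponents $5/3$ and $5/2$, the scale $r$ contributes at least $-CrN^{2/5}\langle K\rangle$. Integration with $dr/r$ proves (11).

Next consider the long-range remainder $u=Y_m-v_{0,r_1}$. The explicit form of $\hat\chi$ gives $J(s)=O(s^6)$ for small $s$ and $1-J(s)\ge cs^{-2}$ for large $s$. Thus $1-J(s)\ge(1+Cs^2)^{-1}$ for all $s$. It follows that, when $mr_1$ is below a fixed constant,

$$\hat u=\frac{4\pi}{k^2}\Big[1-J(r_1k)-\frac{m^2}{k^2+m^2}\Big]\ge0,\qquad u(0)\le\frac C{r_1}.\tag{12}$$

For small $m$ we also have $\hat u\ge1$ on a fixed neighbourhood of $k=0$.

For $n$ particles, the choice $r_0=r_1=c/(h^2n^{2/5}+m)$ in (9), (11) and (12) gives

$$H_h\ge\tfrac12K-Ch^2n\,(h^2n^{2/5}+m).\tag{13}$$

This recovers the $N^{7/5}$ bound of Ref. 4.

Now take $n=N$ and fix $r_0<r_1$, with $\epsilon=Cr_0$ small. Put $v=v_{r_0,r_1}$, $\chi_{r,y}=\chi_r(\cdot-y)$ and $\sigma_{a,r,y}=h\,d\Gamma(Q^a\chi_{r,y})$. Then

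$$H_h\ge(1-\epsilon)K+\frac12\sum_a\int_{r_0}^{r_1}\frac{dr}r\int dy\,\sigma_{a,r,y}^2-\frac{h^2v(0)}2d\Gamma(\mathcal C)+\mathcal U-\frac{C}{r_1h^3}.\tag{14}$$

Here $\mathcal U\ge0$ is $h^2$ times the first term of (9) for the potential $u$.

Let $\Gamma$ be the Gibbs state, or a ground state if $\theta=0$. A neutral product state gives $F_h\le Ch^{-3}$. Comparison with the ideal gas at zero chemical potential gives $\theta S(\Gamma)\le\frac14\langle K\rangle+Ch^{-3}$. So (13) and (14) imply

$$\langle K\rangle+\langle\mathcal U\rangle\le Ch^{-3}.\tag{15}$$

---

To separate the condensate from its fluctuations, divide space into cubic cells $B$ of fixed side $R\gg r_1$. We keep the cells that meet $\Omega/h$. The Neumann modes of a cell are labelled by $k\in(\pi/R)\mathbb N_0^3$. Let $n_B$ count the particles in the nonconstant modes of $B$, and let $N_+=\sum n_B$. By (15), $\langle N_+\rangle\le CR^2h^{-3}$.

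The kinetic energy must pay both for the gradient in (6) and for the local correlations, a difficulty identified in Ref. 5. We divide it as follows. Call $k\neq0$ axial if it has only one nonzero component. For a one-particle function, let $c_B\in\mathbb C^d$ be its coefficient on the constant mode of $B$, with $c_B=0$ for discarded cells. Put

$$D(c)=\frac1{2R^2}\sum_{\text{neighbours}}|c_B-c_{B'}|^2.$$

In a column of cells along $x_1$, let $\psi(x_1)$ be $R^{-1}$ times the integral of the function over the cross-section. Then

$$\sum|c_B-c_{B'}|^2\le\int|\psi(x_1+R)-\psi(x_1)|^2dx_1\le R^2\int|\psi'|^2,$$

and $\frac12\int|\psi'|^2$ is the kinetic energy of the corresponding axial modes. So the axial modes alone control $D$, and

$$(1-\epsilon)K\ge(1-2\epsilon)\,d\Gamma(D)+\sum_Bd\Gamma_B(t).\tag{16}$$

Here $t_k=\epsilon k^2/2$ for axial $k$, and $t_k=(1-\epsilon)k^2/2$ for the other $k\ne0$.

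We now replace the $\nu\le C(hR)^{-3}$ constant modes by numbers, using coherent states$^{13}$. To each annihilator $a_0$ of a constant mode, adjoin an auxiliary oscillator $b$ in its vacuum. The operators $Z=a_0+b^\dagger$ are normal and commute with each other.

Their joint distribution $\zeta$ has density $\operatorname{Tr}\langle Z|\Gamma|Z\rangle$ with respect to $dZ/\pi^\nu$. Let $\Gamma_Z$ be the normalized operator $\langle Z|\Gamma|Z\rangle$, a state of the nonconstant modes. We write $\mathbb E$ for the mean over $\zeta$, and $\Psi$ for a purification of $\Gamma$ together with the auxiliary vacuum.

Lemma 3.2 of Ref. 14 states that $S(\Gamma)\le S(\zeta)+\mathbb E\,S(\Gamma_Z)$. By subadditivity, $S(\Gamma_Z)\le\sum_BS(\Gamma_{Z,B})$.

The Dirichlet lattice Laplacian of a rectangular block has determinant at least 1, as is seen by comparison with one-dimensional chains. So the classical Gibbs principle for $\epsilon D$ gives

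$$\theta S(\zeta)\le\epsilon\,\mathbb E D(Z)+\theta\nu\ln(2\theta R^2/\epsilon).\tag{17}$$

Moreover, $\langle d\Gamma(D)\rangle=\mathbb ED(Z)-3\nu/R^2$.

Put $z_B=hR^{-3/2}Z_B$, and let $\varphi_Z$ be the step function equal to $z_B$ on $hB$. Then $\|\varphi_Z\|_2^2=|Z|^2/N$, and $h^3D(Z)$ is the lattice approximation to $\frac12\int|\nabla\varphi_Z|^2$. The self-energy in (14) obeys

$$h^5\langle d\Gamma(\mathcal C)\rangle\le\mathbb E\int\langle\varphi_Z,\mathcal C\varphi_Z\rangle+o(1).$$

In (14) we keep only those $y$ that lie in some $B^\circ$, the part of $B$ farther than $r_1$ from its boundary. There $\chi_{r,y}$ is supported in $B$ and is orthogonal to the constant. With $X(\psi)=a^\dagger(\psi)+a(\psi)$, we get

$$\sigma_{a,r,y}=X-\sigma'+\sigma'',\qquad X=X(Q^az_B\otimes\chi_{r,y}).$$

The operator $\sigma'$ is $X$ with $Z_B$ replaced by $b_B^\dagger$. The operator $\sigma''$ is the part of $\sigma_{a,r,y}$ that acts within the nonconstant modes.

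Let $\tau(s)$ be $s$ clipped to $[-\Lambda,\Lambda]$, and put $\tilde X=\tau(X)1_{|z_B|\le\Lambda}$. The commutator of an annihilator $a_k$ with $\tau(X)$ is $\tau'(X)[a_k,X]$. Consequently $\|n_B^{1/2}\tilde X\Psi\|\le C\langle n_B+1\rangle^{1/2}$. We also have

$$\|\sigma'\Psi\|\le Ch\langle n_B+1\rangle^{1/2},\qquad|\langle\sigma''\Psi,\tilde X\Psi\rangle|\le Ch\|n_B^{1/2}\Psi\|\,\|n_B^{1/2}\tilde X\Psi\|.$$

Expanding $\|(\sigma_{a,r,y}-\tilde X)\Psi\|^2\ge0$ and using $2s\tau(s)-\tau(s)^2\ge\min(s^2,\Lambda^2)$, we find

$$\langle\sigma_{a,r,y}^2\rangle\ge\big\langle1_{|z_B|\le\Lambda}\min(X^2,\Lambda^2)\big\rangle-Ch\langle n_B+1\rangle.\tag{18}$$

For fixed $\Lambda,R,r_0,r_1$, the errors add up to $O(h^{-2})$.

Let $\mathcal F_\Lambda(z)$ be the free energy, on the nonconstant modes of one cell, of

$$d\Gamma(t)+\frac12\,1_{|z|\le\Lambda}\sum_a\int_{r_0}^{r_1}\frac{dr}r\int_{B^\circ}dy\,\min\big(X(Q^az\otimes\chi_{r,y})^2,\Lambda^2\big).\tag{19}$$

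Applying the Gibbs principle to each $\Gamma_{Z,B}$ and collecting terms gives

$$h^3F_h\ge\mathbb E\,\mathcal G(Z)-\frac C{r_1}-C_\epsilon\frac{\ln R}{R^3}-o(1),\tag{20}$$

where

$$\mathcal G(Z)=(1-3\epsilon)h^3D(Z)+\int\Big[R^{-3}\mathcal F_\Lambda(\varphi_Z)-\frac{v(0)}2\langle\varphi_Z,\mathcal C\varphi_Z\rangle\Big]dx.$$

The integral runs over the scaled cells $hB$.

The term $\mathcal U$ forces the condensate to be neutral. Let $\eta$ be real with $\hat\eta\in C_c^\infty$, and put $\eta_h=\eta(h\,\cdot)$. For small $h$ we have $\hat u\ge1$ on the support of $\hat\eta_h$. The Schwarz inequality and (15) then give

$$\langle d\Gamma(\eta_hQ^a)^2\rangle\le Ch^{-8}=o(N^2).$$

Let $U$ act as $\eta(hx_B)Q^a$ on the constant modes of the cell with centre $x_B$, and as zero on the other modes. Any Hermitian $U'$ satisfies $d\Gamma(U')^2\le N\,d\Gamma(U'^2)$. For $U'=\eta_hQ^a-U$, the expectation of the right side is at most $CN(h^2N+\langle N_+\rangle)=o(N^2)$. Finally,

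$$\big\|\big(\langle Z,UZ\rangle-d\Gamma(U)\big)\Psi\big\|\le C(\nu+N^{1/2})=o(N).$$

Hence $\int\eta\langle\varphi_Z,Q^a\varphi_Z\rangle\to0$ in mean. The same comparison with the identity in place of $\eta_hQ^a$ gives $\|\varphi_Z\|_2^2\to1$ in mean.

Take a sequence $\eta_l$ of such functions that is dense in $C_0(\mathbb R^3)$. We have shown that $\mathbb E\,\Pi\to0$, where

$$\Pi=\big|\|\varphi_Z\|_2^2-1\big|+\sum_{l,a}2^{-l}\min\Big(1,\Big|\int\eta_l\langle\varphi_Z,Q^a\varphi_Z\rangle\Big|\Big).\tag{21}$$

Let $\Lambda_h$ and $L_h$ tend to infinity so slowly that (20) remains valid and $L_h\mathbb E\,\Pi\to0$. For each $h$, choose $Z$ at which $\mathcal G+L_h\Pi$ does not exceed its mean.

Since $\mathcal F_\Lambda(z)\ge\mathcal F_\infty(0)$, these $Z$ have bounded $h^3D(Z)$ and $\Pi\to0$. By the discrete Rellich theorem, a subsequence of the $\varphi_Z$ converges in $L^2$ and almost everywhere. The limit $\varphi$ is admissible in (6), and $\liminf h^3D(Z)\ge\frac12\int|\nabla\varphi|^2$.

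We also need that $\liminf\mathcal F_{\Lambda_h}(z_h)\ge\mathcal F_\infty(z)$ whenever $z_h\to z$. Along a subsequence where the left side is bounded, the minimizing states have bounded $\langle d\Gamma(t)\rangle$. Since $\operatorname{Tr}e^{-\beta d\Gamma(t)}<\infty$ for all $\beta>0$, a further subsequence converges in trace norm, and the entropies converge$^{15}$. For a fixed cutoff $\Lambda>|z|$, the bounded interaction in (19) converges strongly. Monotone convergence in $\Lambda$ then proves the claim.

Fatou's lemma now gives

$$\liminf h^3F_h\ge\inf_\varphi\int_\Omega\Big[\frac{1-3\epsilon}2|\nabla\varphi|^2+\frac{\mathcal F_\infty(\varphi)}{R^3}-\frac{v(0)}2\sum_j\lambda_j(\varphi)\Big]-\frac C{r_1}-C_\epsilon\frac{\ln R}{R^3}.\tag{22}$$

---

What remains in each cell is a system of harmonic oscillators. For neutral $z$, (4) gives

$$\sum_aX(Q^az\otimes\chi_{r,y})^2=\sum_j\lambda_jX(e_j\otimes\chi_{r,y})^2.$$

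So $\mathcal F_\infty(z)$ is a sum of $d$ one-component free energies. In each, the squared frequencies are the eigenvalues of $t^2+2\lambda t^{1/2}Vt^{1/2}$, where

$$V=\int_{r_0}^{r_1}\frac{dr}r\int_{B^\circ}|\chi_{r,y}\rangle\langle\chi_{r,y}|\,dy$$

is real, positive and of trace class. By the product formula for $\sinh$, the free energy exceeds its value at $\lambda=0$ by

$$\frac\theta2\sum_{l\in\mathbb Z}\operatorname{Tr}\ln\big(1+2\lambda g_l^{1/2}Vg_l^{1/2}\big),\qquad g_l=\frac t{t^2+(2\pi l\theta)^2}.\tag{23}$$

At $\theta=0$ the sum becomes an integral.

Define $V_0$ like $V$, but with $y$ running over all of $B$ and with the mirror images of $\chi_{r,y}$ in the walls added. It is diagonal in the Neumann modes, with eigenvalues $\hat v(k)$, and $V_0\ge V$.

For positive operators, $\operatorname{Tr}\ln(1+U+U')\le\operatorname{Tr}\ln(1+U)+\operatorname{Tr}U'$. Thus replacing $V$ by $V_0$ raises (23) by at most

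$$\frac\lambda2\operatorname{Tr}(V_0-V)\coth\frac t{2\theta}\le4\lambda\frac{|B\setminus B^\circ|}{R^3}\sum_{k\ne0}\hat v(k)\coth\frac{t_k}{2\theta}\le C\lambda R^2.$$

Here we used that the squared Neumann modes are at most $8/R^3$, and that $\hat v\le C\min(k^4,k^{-4})$.

With $V_0$, the free energy per volume is a Riemann sum, to which the axial modes contribute $O(R^{-2}\ln R)$. After subtracting $\lambda v(0)/2$, it converges as $R\to\infty$ to

$$\int\frac{d^3k}{(2\pi)^3}\Big[\tfrac12(E-t-\lambda\hat v)+\theta\ln(1-e^{-E/\theta})\Big],\qquad t=\frac{(1-\epsilon)k^2}2,\quad E^2=t^2+2\lambda t\hat v.\tag{24}$$

The convergence is locally uniform in $\lambda$, and the sums are bounded below by $-C(1+\lambda)$.

The first term in (24) decreases with $\hat v$, and $\hat v\le4\pi/k^2$. So (24) is bounded below by $-C(1+\lambda^{5/4})$, uniformly in the cutoffs. By dominated convergence, it tends locally uniformly to $f(\lambda,\theta)$ as $r_0\to0$ and $r_1\to\infty$.

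Both limits can be taken in (22). Indeed, $\int|\varphi|^{5/2}\le C\|\nabla\varphi\|_2^{3/4}$ keeps near-minimizers bounded in $H_0^1$. Rellich's theorem and Fatou's lemma then apply, and the constraints are preserved. The same argument shows that the minimum in (6) is attained. This proves the lower bound in A.

---

For the opposite inequality we use a displaced Gaussian state, as in Ref. 6. One new point arises: the excited particles can carry a net colour charge, whose Coulomb energy is of the leading order and must be cancelled.

Since $\mathcal N$ is a cone, we may truncate, dilate and rescale an admissible $\varphi$. So assume that it is bounded, is supported in a smaller concentric cube $\Omega'$, and has $\|\varphi\|_2^2=1-\delta$. For each cell $B\subset\Omega'/h$, choose a neutral value $z_B$ of $\varphi$ on $hB$, so that the resulting step functions tend to $\varphi$ in $L^2$.

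Let $s_k$ be the normalized sine modes of $B$ with $k\in[k_0,1/k_0]^3$. Put the mode $s_k\otimes e_j(z_B)$, with canonical variables $\mathsf q,\mathsf p$, in the Gibbs state of

$$\frac{k^2}4(\mathsf p^2+\mathsf q^2-1)+\frac{4\pi\lambda_j(z_B)}{k^2}\Big(\mathsf q^2-\frac12\Big).\tag{25}$$

Its free energy is the integrand in the first line of (5). Its mean occupation is a continuous function $n_k(\lambda_j)$.

Leave all other modes empty, and displace the whole field by

$$h^{-1}\varphi(hx)+h\,\xi(hx),\qquad\xi\in C_c^\infty(\Omega';\mathbb C^d).$$

The displacement leaves the entropy unchanged and adds $h^{-3}(\frac12\int|\nabla\varphi|^2+o(1))$ to the kinetic energy.

By Wick's rule, the interaction consists of a direct term and of terms with one or two contractions between the interacting points. Such contractions occur only within a cell, and their kernels are bounded. The terms with two contractions are $O(h^2)$ per cell.

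In the terms with one contraction we may replace $h$ times the displacement by $z_B$, at a total cost $o(h^{-3})$. By (4), they then equal the mean of the last term of (25), summed over the modes, with $4\pi/k^2$ replaced by

$$\iint\frac{s_k(x)s_k(y)}{|x-y|}\,dx\,dy.$$

This tends to $4\pi/k^2$ uniformly as $R\to\infty$. Indeed, $|\hat s_k|^2$ concentrates at the points $(\pm k_1,\pm k_2,\pm k_3)$ and is $O(R^{-3})$ near the origin.

The excited particles have the cell-averaged charge $\mu^a(z_B)$, where

$$\mu^a(z)=R^{-3}\sum_k\operatorname{Tr}Q^a\,n_k(A(z)).$$

The Coulomb form is compact on $L^2(\Omega')$, and the scaled charge densities converge weakly. So $h^3$ times the direct term tends to

$$\frac12\sum_a\iint_{\Omega'\times\Omega'}\frac{\rho^a(x)\rho^a(y)}{|x-y|}\,dx\,dy,\qquad\rho^a=2\operatorname{Re}\langle\varphi,Q^a\xi\rangle+\mu^a(\varphi).\tag{26}$$

We claim that $\mu(z)$ lies in the range of $G(z)$. A real vector in the kernel of $G(z)$ corresponds to a combination $Q$ of the charges with $Qz=0$. We must show that $\operatorname{Tr}Q\,n_k(A(z))=0$. Since $\operatorname{Tr}Q=0$, it suffices that $\langle e_j,Qe_j\rangle=0$ whenever $\lambda_j>0$.

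By (4), $e_j=Q'z$ for a real combination $Q'$ of the charges. Hence

$$\langle e_j,Qe_j\rangle=\langle Q'z,[Q,Q']z\rangle.$$

The right side is purely imaginary, because $G$ is real and $i[Q,Q']$ is a real combination of the charges. The left side is real, so both vanish.

Now take

$$\xi=-\tfrac12\sum_bQ^b\varphi\,\big[(G(\varphi)+s)^{-1}\mu(\varphi)\big]^b,\qquad s>0.$$

This gives $\rho=s(G+s)^{-1}\mu$, which tends to zero boundedly as $s\to0$. Approximating $\xi$ in $L^2$ by smooth functions makes (26) as small as we wish.

It remains to fix the particle number. In our state it has mean $(1-\delta)N+O(h^{-3})$ and variance $O(N)$. Decompose the state into sectors of fixed number $n$. The entropy is at most the mean entropy of the sectors plus $O(\ln N)$.

By (13), the free energy of a sector is at least $-C(h^{-3}+h^4n^{7/5})$. So, by Chebyshev's and Hölder's inequalities, the sectors outside $[(1-2\delta)N,N]$ contribute at least $-o(h^{-3})$. Hence some sector inside this interval satisfies our upper bound up to $o(h^{-3})$.

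Put the missing $N-n$ particles in a neutral product state supported in $(\Omega\setminus\overline{\Omega'})/h$. They have no mean interaction with each other or with the rest, and they cost at most $C_{\Omega'}\delta h^{-3}$.

We now let $h\to0$, make (26) vanish, and then let $R\to\infty$, $k_0\to0$, $\delta\to0$ and $\Omega'\to\Omega$, in this order. This completes the proof of A.

---

We next remove the walls at $\theta=0$. We have $|\nabla|\varphi||\le|\nabla\varphi|$ and $\operatorname{Tr}A(\varphi)^{5/4}\le\kappa|\varphi|^{5/2}$. Both are equalities for a nonnegative multiple of a fixed maximizing $z$. By scaling, the minimum in (6) therefore decreases to $-A_D\kappa^{8/5}$ as $\Omega$ grows. This gives the upper bound in B.

For the lower bound we use the sliding method, in the form of Lemma 4.1 of Ref. 5 and its proof, which rest on Ref. 4. For small $t_0>0$, there is a smooth even $\Theta$, supported in a cube of side $1+t_0$, with $\sum_{q\in\mathbb Z^3}\Theta(x-q)^2=1$. There are also numbers $\omega$ and $\gamma$, with $\gamma\to1$ as $t_0\to0$, such that for every $\ell>0$

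$$|x|^{-1}-\gamma\,(\Theta^2*\Theta^2)(x/\ell)\,Y_{\omega/\ell}(x)$$

is positive definite and equals $\omega/\ell$ at the origin.

Work in the original units and take $\ell=LN^{-1/5}$. By (9), dropping this function costs $O(N^{6/5})$. Localize the kinetic energy with the translates of $\Theta(x/\ell)$ and average over the position of the grid. This costs $C_{t_0}L^{-2}N^{7/5}$.

We are left with independent Dirichlet cubes, holding $n_q$ bosons with $\sum n_q=N$ and interacting through $\gamma Y_{\omega/\ell}$. There are two cases.

* If $n_q\ge\delta N$, the scaled screening mass tends to zero and the cube has side at most $2Ln_q^{-1/5}$. The lower bound in A gives an energy of at least $-(\gamma^2A_D\kappa^{8/5}+o(1))n_q^{7/5}$.
* If $n_q<\delta N$, the bound (13) with $h=1$ gives at least $-Cn_q(\delta^{2/5}N^{2/5}+\omega/\ell)$.

Use $\sum n_q^{7/5}\le N^{7/5}$, and let $N\to\infty$, $\delta\to0$, $L\to\infty$ and $t_0\to0$. This proves B.

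---

We can now return to the heavy particles. Restore the mass, and put $Q^a=\sqrt\alpha\,t^a$. The $t^a$ generate the unbroken subgroup of SU(5), with $\operatorname{Tr}t^at^b=\delta^{ab}/2$ in the fundamental representation. For a condensate of density $n=|z|^2$, write $\lambda_j=\alpha c_jn$.

By (6), the local free energy density is $\sum_jf(\lambda_j,T)$. The local pressure is obtained by applying $n\,\partial_n-1$:

$$P=-\frac{I_0}4M^{1/4}(\alpha n)^{5/4}\sum_jc_j^{5/4}+\sum_{j=1}^d\int\frac{d^3k}{(2\pi)^3}\Big[\frac{\omega_j^2}{2E_j(e^{E_j/T}-1)}-T\ln(1-e^{-E_j/T})\Big].\tag{27}$$

Here $\omega_j^2=4\pi\alpha c_jn/M$ and $E_j^2=k^4/4M^2+\omega_j^2$. A branch with $c_j=0$ contributes exactly the pressure (1) with $g_{st}=1$.

The numbers $c_j$ are fixed by minimizing over the direction of $z$. Within one multiplet and its conjugate, $\sum\lambda_j$ is a constant times $n$. As in (23), the rest of $\sum f(\lambda_j,T)$ is a positive superposition of the functions $\ln\det(1+sG(z))$ with $s>0$. For each multiplet below, one direction minimizes this determinant for all $s$, and hence for all $n$ and $T$. It then also minimizes (6), since $|\nabla|\varphi||\le|\nabla\varphi|$.

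We begin with the real scalars, which are adjoint multiplets. Here $z$ is a traceless matrix with $\operatorname{Tr}z^\dagger z=1$, and neutrality means $[z,z^\dagger]=0$. Each pair of its eigenvalues gives $c=|z_i-z_j|^2/2$ twice. For the weak triplet this is $c=1$.

For the colour octet, the three values are the squared sides of a triangle and have sum $3/2$. By Heron's formula, the sum of their pairwise products is at least $9/16$. Their product is nonnegative. Both bounds are attained by $(3/4,3/4,0)$, which therefore minimizes the determinant.

For a complex multiplet together with its conjugate, and for any spin, $G^{ab}=\alpha n\operatorname{Re}\operatorname{Tr}(\varrho\,t^at^b)$. Here $\varrho$ is the colour density matrix of the particles plus the conjugate of that of the antiparticles. Since $\ln\det$ is concave, the minimum occurs at a pure state $\varrho=|w\rangle\langle w|$. This state is realized by the neutral vector $z\propto(w,\bar w)$.

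For the colour triplet scalar all $w$ are equivalent. The Cartan generators give $c=2/5$ once, and the others give $c=1/4$ four times.

For the gauge bosons $X,Y$, the vector $w$ is a $3\times2$ matrix with singular values $\cos\beta$ and $\sin\beta$. A generator with diagonal blocks $(a,b)$ maps it to $aw-wb$. Put $x=\cos2\beta$ and $y=\sin2\beta$. The Cartan generators, the $(13)$ and $(23)$ generators, and the $(12)$ generators of both blocks give, respectively,

$$c=\frac{1\pm x}2\ \text{(once each)},\qquad\frac{1\pm x}8\ \text{(twice each)},\qquad\frac{1\pm y}4\ \text{(twice each)}.\tag{28}$$

Each $\pm$ pair contributes to $\ln\det$ a concave function of $x^2=1-y^2$. So the minimum is at $x^2=1$ or at $x=0$. After rescaling $s$, the two determinants are $(1+8s)(1+2s)^6$ and $(1+4s)^4(1+s)^4$. The first is smaller, because

$$(1+4s)^4(1+s)^4=\big[(1+2s)^2+s\big]^4\ge(1+2s)^6\big[(1+2s)^2+4s\big]\ge(1+2s)^6(1+8s).$$

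The coefficients in (27) are thus as follows.

| Multiplet | $d$ | Nonzero $c_j$ | $\sum c_j^{5/4}$ | Gapless branches |
|---|---|---|---|---|
| Weak triplet scalar | 3 | $1$ (twice) | 2 | 1 |
| Colour octet scalar | 8 | $3/4$ (four times) | 2.79 | 4 |
| Colour triplet scalar | 6 | $2/5$; $1/4$ (four times) | 1.03 | 1 |
| Gauge bosons $X,Y$ | 36 | $1$; $1/4$ (six times) | 2.06 | 29 |

Well below the plasma frequencies, the gauge bosons have, up to exponentially small terms,

$$P=-\frac{I_0}4\Big(1+\frac{3\sqrt2}4\Big)\alpha^{5/4}M^{1/4}n^{5/4}+0.0851\cdot29\,M^{3/2}T^{5/2}.\tag{29}$$

With $\alpha=g^2/4\pi$ and $M\sim g\,v_{GUT}$, the first term is proportional to $-g^{11/4}v_{GUT}^{1/4}n^{5/4}$. Its coefficient depends on the multiplet. The compressibility is negative, so this law is a local one: a large cloud contracts until the gradient term in (6) supports it.

The non-Abelian structure changes the leading order. Freezing the colour of the $X,Y$ bosons would give $\kappa=\alpha^{5/4}$, so the true binding energy is larger by the factor $2.06^{8/5}\approx3.2$. For two species of SU(2) doublets of equal mass and charge, $G$ is a multiple of the $3\times3$ identity. With no classical gauge field, the binding then exceeds the best value obtainable from the fixed colours of Ref. 11 by $3^{8/5}\approx5.8$.

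Statements A and B are theorems about the Hamiltonian (2), and we have given no rate of convergence. That Hamiltonian omits decays, annihilation, contact forces, transverse gauge fields, screening by light particles and gravity. For a gauge singlet it describes only the ideal gas. By dimensional estimates, the gas is dense and the contact forces are small when $\alpha^3\ll n/M^3\ll\alpha^{1/3}$.

The parameters of Ref. 1 are $n/M^3\sim10^{-3}$, $T/M\sim10^{-8}$ and $\alpha\sim1/30$. With these, (29) gives $P/Mn\sim-10^{-3}$, about $10^{13}$ times larger in magnitude than (1) and of the opposite sign. This number is only indicative, since the expansion parameter $(\alpha^3M^3/n)^{1/4}$ is then about $0.4$. It suggests that, while the heavy charged bosons survive, the coupling constant enters the cosmological equations mainly through the first term of (27).
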